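\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^{3}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of Global Existence of Weak Solutions\\
for the Anisotropic Compressible Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bresch and Burtea proved that the quasi-stationary compressible Stokes system
has global weak solutions, however anisotropic the viscous tensor is. We give a
short, self-contained proof of their theorem, under fewer hypotheses. We pass
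to the limit only in the pressure and the velocity, and define the density
afterwards from the limit pressure. This density is a subsolution of the
continuity equation which loses no mass, and so it is a solution. The
approximate solutions are given by one ordinary differential equation, and one
passage to the limit is enough.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the main result}

When inertia is negligible, a viscous barotropic fluid is described by the
system
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
-\dv\tau+a\nabla\rho^{\gamma}=f,\\
\rho|_{t=0}=\rho_0,
\end{array}
\right.
\qquad \tau_{ij}=A_{ijkl}(t,x)[D(u)]_{kl}.
\end{equation}
Here $\rho\ge0$ is the density, $u$ is the velocity, $D(u)$ is the symmetric
part of $\nabla u$, and $a>0$, $\gamma>1$ are constants. We work on
$Q=(0,T)\times\T$, where $\T=\mathbb{R}^3/\mathbb{Z}^3$ and $T<\infty$ is
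arbitrary. Repeated indices are summed, $(\nabla u)_{ij}=\partial_ju_i$ and
$(\dv\tau)_i=\partial_j\tau_{ij}$.

For isotropic viscosities, weak solutions are obtained through the effective
flux, see \cite[Chapter 8]{Li2}. Anisotropy destroys the sign on which that
method rests. Bresch and Jabin \cite{BrJa} were able to treat a small amount of
anisotropy, for the full Navier--Stokes equations. For \eqref{sys}, Bresch and
Burtea \cite{BrBu} removed every restriction on its size. To our knowledge,
theirs is the only proof of this result so far.

We make two assumptions on the viscous tensor:
\begin{align}
&\bullet\quad A\in L^\infty(Q)\ \text{ and }\ \nabla_xA\in L^\infty(Q);
\label{H1}\\
&\bullet\quad \text{there is $c>0$ such that, for a.e. $t$ and all
$w\in H^1(\T)^3$,}\nonumber\\
&\hskip2cm\int_{\T}\big(A(t,x)D(w)\big):\nabla w\ \ge\ c\int_{\T}|\nabla w|^2.
\label{H2}
\end{align}

\begin{theorem}\label{Main}
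Assume \eqref{H1}--\eqref{H2}. Let $f\in L^2(0,T;H^{-1}(\T))$ have zero mean
for a.e. $t$, let $0\le\rho_0\in L^\gamma(\T)$, and put $M=\int_{\T}\rho_0$.
Then \eqref{sys} has a solution in the sense of distributions with
\[
0\le\rho\in C([0,T];L^\gamma_{weak}(\T))\cap L^{2\gamma}(Q),\qquad
u\in L^2(0,T;H^1(\T)),\qquad\int_{\T}u=0,
\]
and $\rho(0)=\rho_0$. For every $t\in[0,T]$ it satisfies $\int_{\T}\rho(t)=M$
and
\begin{equation}\label{energy}
\frac{a}{\gamma-1}\int_{\T}\rho^\gamma(t)+\int_0^t\!\!\int_{\T}\tau:\nabla u
\le\frac{a}{\gamma-1}\int_{\T}\rho_0^\gamma+\int_0^t\langle f,u\rangle .
\end{equation}
\end{theorem}

\begin{remark}
Since $L^{6/5}(\T)\subset H^{-1}(\T)$, this contains
\cite[Theorem 1.1]{BrBu}, where it is assumed that $A\in W^{1,\infty}(Q)$, that
\eqref{H2} holds, and that $f,\partial_tf\in L^2(0,T;L^{6/5})$. We need no time
regularity of $A$ or $f$. Nor do we need the three other hypotheses of
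\cite{BrBu}: a symmetry of $A$, lower semicontinuity of the viscous work, and a
bound in $L^{3/2-\delta}$ for the inverse of the viscous operator composed with
$\nabla\dv$.
\end{remark}

The proof is simpler than that of \cite{BrBu} in each of its three parts.
\begin{itemize}
\item \emph{Identification of the pressure.} In \cite{BrBu}, one derives an
equation for the defect $\overline{\rho^\gamma}-\rho^\gamma$, shows that its
$1/\gamma$-th power decreases in the mean, and proves separately that it
vanishes as $t\to0$. We introduce neither a defect nor the weak limit of the
densities. Conservation of mass replaces this analysis.

\item \emph{Compactness of the velocity.} In \cite{BrBu}, this comes from an
estimate on $\partial_tu$, which needs elliptic theory with $L^1$ data. We never
differentiate $u$ in time, and use elliptic estimates in $L^2$ only.

\item \emph{Construction.} In \cite{BrBu}, the system is mollified, a diffusion
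and three damping terms are added to the mass equation, and two successive
limits are taken. We keep only the mollification. The resulting system is an
ordinary differential equation, and there is one limit.
\end{itemize}

Several ingredients are borrowed. The central idea, that the viscous
dissipation can supply the sign in place of the effective flux, is that of
\cite{BrBu}. So are the renormalization by $(s+h)^{1/\gamma}$ and the placement
of the two mollifiers. According to \cite{BuSz}, the defect identity had
appeared earlier in \cite{ZhPa}, in an argument with a gap. Taking a root of a
weak limit goes back to Lions \cite{Li2}, who works with
$(\overline{\rho^\theta})^{1/\theta}$ for small $\theta$. Closest to our use of
it is the work of Burtea and Szlenk \cite{BuSz} on steady flows. They
renormalize the equation for $\overline{\rho^\gamma}$ by the power $1/\gamma$
and deduce strong convergence of the velocity gradients. The integral over
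$\T$ of our inequality \eqref{formal} is used in \cite{PoSz}, following
\cite{FeLiMa}, for fluids in which $\dv u$ is bounded or nearly so. Lagrangian
constructions for compressible Stokes systems appear in \cite{BrMuZa,Sz}.
Finally, estimate \eqref{exchange} is of the ``mollifier exchange'' type used
for particle methods in \cite{LiMG,CaCrPa}.

\medskip
The plan is as follows.
\begin{itemize}
\item Section \ref{formalsec} explains the argument formally.
\item Section \ref{stab} proves a stability theorem for approximate pressures.
\item Section \ref{constr} constructs such pressures, which proves Theorem
\ref{Main}.
\end{itemize}

\subsection{Formal approach to recover the density from the pressure in a
simplified case}\label{formalsec}

This subsection is only a guide and is not used in the proofs. Take $a=1$ and
$\dv\tau=\Delta_\mu u=\sum_j\mu_j\partial_{jj}u$, with $\mu_j>0$. If
$(\rho_n,u_n)$ are smooth solutions with initial density $\rho_0$, then
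$P_n=\rho_n^\gamma$ satisfies
\[
\partial_tP_n+\dv(P_nu_n)+(\gamma-1)P_n\dv u_n=0 .
\]
Suppose that $q_n=P_n-P\rightharpoonup0$ in $L^2$, and that $w_n=u_n-u$ tends
to $0$ weakly in $L^2_tH^1_x$ and strongly in $L^2$. From
$\Delta_\mu w_n=\nabla q_n$ we get
\[
q_n\dv w_n=\sum_j\mu_j|\partial_jw_n|^2+\dv(q_nw_n)-\tfrac12\Delta_\mu|w_n|^2 .
\]
The last two terms tend to $0$, so the limit of $P_n\dv u_n$ is at least
$P\dv u$. Therefore
\begin{equation}\label{formal}
\partial_tP+\dv(Pu)+(\gamma-1)P\dv u\le0 .
\end{equation}
Now \emph{define} $\rho=P^{1/\gamma}$. The momentum equation holds for
$(\rho,u)$ by linearity, and \eqref{formal} becomes
$\partial_t\rho+\dv(\rho u)\le0$. Thus $\rho$ can fail to solve the continuity
equation only by losing mass. But $s\mapsto s^{1/\gamma}$ is concave, so the
mass of $\rho$ is at least that of $\rho_n$, which is $M$. Hence $(\rho,u)$ is
a solution.

\section{Weak stability of sequences of approximate pressures}\label{stab}

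Replacing $\rho$ by $a^{1/\gamma}\rho$, we assume from now on that $a=1$.
Symmetrizing $A$ in its last two indices does not change $\tau$, so we may
write $\tau=A\nabla u$. We set $\A u=-\dv(A\nabla u)$, and denote by $V$ the
space of vector fields in $H^1(\T)$ with zero mean. Integrals without a domain
are over $\T$, and $\|\cdot\|_2$ is the norm of $L^2(\T)$. We fix a smooth,
even kernel $\omega\ge0$ with integral $1$, supported in the unit ball. We
write $\omega_\eps$ for the periodization of $\eps^{-3}\omega(\cdot/\eps)$, and
$*$ for convolution in $x$.

\subsection{Functional analysis tools}

The first lemma is the classical commutator lemma of DiPerna and Lions
\cite{DiLi}. We recall its proof.

\begin{lemma}\label{commutator}
If $P\in L^2(Q)$ and $u\in L^2(0,T;H^1)$, then
$\dv((\omega_\eta*P)u)-\omega_\eta*\dv(Pu)\to0$ in $L^1(Q)$ as $\eta\to0$.
\end{lemma}

\begin{proof}
The expression equals
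$(\omega_\eta*P)\dv u+\int\nabla\omega_\eta(z)\cdot(u(x)-u(x-z))P(x-z)\,dz$.
Since $\|u-u(\cdot-z)\|_2\le|z|\,\|\nabla u\|_2$, its norm in $L^1(Q)$ is at
most $C\|P\|_{L^2(Q)}\|\nabla u\|_{L^2(Q)}$, uniformly in $\eta$. The claim is
clear for smooth $P$ and $u$, and follows in general by density.
\end{proof}

We use it once, to take the root of a subsolution. Let
$\mathcal D=C_c^\infty((-\infty,T)\times\T)$.

\begin{lemma}\label{root}
Let $0\le P\in L^2(Q)$, $u\in L^2(0,T;H^1)$ and $0\le\rho_0\in L^\gamma(\T)$.
Suppose that
\begin{equation}\label{subP}
\int\rho_0^\gamma\varphi(0)+\int_QP\big(\partial_t\varphi+u\cdot\nabla\varphi
-(\gamma-1)\varphi\dv u\big)\ge0\qquad\text{for all }0\le\varphi\in\mathcal D.
\end{equation}
Then $\rho=P^{1/\gamma}$ satisfies
\begin{equation}\label{subrho}
L(\varphi):=\int\rho_0\varphi(0)+\int_Q\rho\,(\partial_t\varphi
+u\cdot\nabla\varphi)\ge0\qquad\text{for all }0\le\varphi\in\mathcal D.
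\end{equation}
\end{lemma}

\begin{proof}
Put $P=\rho_0^\gamma$ and $u=0$ for $t<0$. Then \eqref{subP} says that
\eqref{formal} holds in $\mathcal D'$. Convolving in $x$, we find that
$P_\eta=\omega_\eta*P$ satisfies
\[
\partial_tP_\eta\le g:=-u\cdot\nabla P_\eta-\gamma P_\eta\dv u+r_\eta ,
\]
where
\[
r_\eta=\big[\dv(P_\eta u)-\omega_\eta*\dv(Pu)\big]
+(\gamma-1)\big[P_\eta\dv u-\omega_\eta*(P\dv u)\big].
\]
The functions $g$ and $r_\eta$ are integrable and vanish for $t<0$. Moreover
$r_\eta\to0$ in $L^1(Q)$: the first bracket is covered by Lemma
\ref{commutator}, and both terms of the second tend to $P\dv u$.

Fix $h>0$ and let $\beta(s)=(s+h)^{1/\gamma}$. For $s\ge0$,
\[
0\le\beta'(s)\le h^{1/\gamma-1},\qquad
0\le\beta(s)-\gamma s\beta'(s)=h(s+h)^{1/\gamma-1}\le h^{1/\gamma}.
\]
We have $\partial_t\beta(P_\eta)\le\beta'(P_\eta)g$ in $\mathcal D'$. To see
this, mollify the inequality $\partial_tP_\eta\le g$ in $(t,x)$, multiply by
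$\beta'$ of the mollified function, and remove the mollification by dominated
convergence; this is allowed because $\beta'$ is nonnegative, bounded and
continuous. Inserting the expression of $g$, we obtain
\[
\partial_t\beta(P_\eta)+\dv(\beta(P_\eta)u)\le
h^{1/\gamma}|\dv u|+h^{1/\gamma-1}|r_\eta| .
\]
Since $\beta$ is Lipschitz, $\beta(P_\eta)\to\beta(P)$ in $L^2(Q)$, and in
$L^1(\T)$ for $t<0$. Let $\eta\to0$, and then $h\to0$, using
$|\beta(P)-\rho|\le h^{1/\gamma}$. This gives $\partial_t\rho+\dv(\rho u)\le0$
in $\mathcal D'$, with $\rho=\rho_0$ for $t<0$, which is \eqref{subrho}.
\end{proof}

\subsection{Estimates for the viscous operator}

By \eqref{H1}--\eqref{H2} and the Lax--Milgram theorem, for a.e. $t$ the
operator $\A=\A(t)$ is an isomorphism from $V$ onto the elements of $H^{-1}$
with zero mean, with bounds independent of $t$. The same theorem in
$L^2(0,T;V)$ shows that the solution is measurable in $t$ when the right-hand
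side is in $L^2(0,T;H^{-1})$. The next lemma holds for a.e. fixed $t$, with $C$
independent of $t$.

\begin{lemma}\label{elliptic}
Let $q\in L^2(\T)$ and $w\in V$ satisfy $\A w+\nabla q=0$. Then
\begin{gather}
\|w\|_2\le C\|q\|_{H^{-1}},\label{dual}\\
\int\psi^2q\dv w\ge-C\|\psi\|_{C^1}^2\|q\|_2\|w\|_2
\qquad\text{for all }\psi\in C^1(\T).\label{sign}
\end{gather}
\end{lemma}

\begin{proof}
The equation means that
\begin{equation}\label{weak}
\int A\nabla w:\nabla z=\int q\dv z\qquad\text{for all }z\in H^1(\T)^3.
\end{equation}
In particular $\|w\|_{H^1}\le C\|q\|_2$.

For \eqref{dual}, let $z\in V$ solve the adjoint problem
$\int A\nabla y:\nabla z=\int w\cdot y$ for all $y\in V$, so that
$\|z\|_{H^1}\le C\|w\|_2$. Take $y=-\delta_{-h}\delta_hz$, where $\delta_h$ is
the difference quotient in a coordinate direction. By \eqref{H1} and
\eqref{H2},
\[
c\|\nabla\delta_hz\|_2^2\le\big(\|w\|_2+C\|\nabla z\|_2\big)
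\|\nabla\delta_hz\|_2 ,
\]
and so $\|z\|_{H^2}\le C\|w\|_2$. Now take $y=w$ and use \eqref{weak}:
\[
\|w\|_2^2=\int q\dv z\le C\|q\|_{H^{-1}}\|w\|_2 .
\]

For \eqref{sign}, take $z=\psi^2w$ in \eqref{weak}. With
$G=w\otimes\nabla\psi$, this gives
\[
\int\psi^2q\dv w=\int A\big(\nabla(\psi w)-G\big):\big(\nabla(\psi w)+G\big)
-2\int\psi q\,w\cdot\nabla\psi .
\]
The term $\int A\nabla(\psi w):\nabla(\psi w)$ is nonnegative by \eqref{H2}.
Each of the others contains $w$ undifferentiated, and is bounded by
$C\|\psi\|_{C^1}^2\|w\|_2(\|w\|_{H^1}+\|q\|_2)$.
\end{proof}

\subsection{Weak stability}

\begin{theorem}\label{stability}
Let $A$, $f$, $\rho_0$ and $M$ be as in Theorem \ref{Main}. Let $(P_n,u_n)$ be
bounded in $L^2(Q)\times L^2(0,T;V)$, with $0\le P_n\in C([0,T];L^1)$ and
$P_n(0)\to\rho_0^\gamma$ in $L^1$. Assume that
\begin{enumerate}
\item[\rm(i)] $\A u_n+\nabla P_n=f$;
\item[\rm(ii)] $\int P_n^{1/\gamma}(t)\ge M$ for a.e. $t$;
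\item[\rm(iii)] for each $\varphi\in C^\infty([0,T]\times\T)$, the function
$t\mapsto\int P_n\varphi$ is absolutely continuous, and
\[
\frac{d}{dt}\int P_n\varphi=\int P_n\big(\partial_t\varphi
+u_n\cdot\nabla\varphi-(\gamma-1)\varphi\dv u_n\big)+R_n^\varphi,
\qquad R_n^\varphi\to0\text{ in }L^1(0,T).
\]
\end{enumerate}
If $(P,u)$ is the weak limit of a subsequence, then $(P^{1/\gamma},u)$ is a
solution of \eqref{sys} with all the properties stated in Theorem \ref{Main}.
\end{theorem}

\begin{proof}
We work along the subsequence. By linearity $\A u+\nabla P=f$, so
$q_n=P_n-P$ and $w_n=u_n-u$ satisfy $\A w_n+\nabla q_n=0$. The set of
nonnegative functions in $L^2(Q)$ satisfying (ii) is convex, because
$s^{1/\gamma}$ is concave. It is closed, because
$|s^{1/\gamma}-r^{1/\gamma}|\le|s-r|^{1/\gamma}$. It is therefore weakly
closed, and contains $P$. Thus $\rho:=P^{1/\gamma}\in L^{2\gamma}(Q)$ is well
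defined, $(\rho,u)$ solves the momentum equation, and
\begin{equation}\label{mass}
\int\rho(t)\ge M\qquad\text{for a.e. }t.
\end{equation}

\medskip\noindent\textbf{Step 1: the velocities converge strongly.}
This is the Aubin--Lions argument. By (iii), each spatial Fourier coefficient
of $P_n$ is bounded in $W^{1,1}(0,T)$, which embeds compactly in $L^2(0,T)$.
Hence each Fourier coefficient of $q_n$ tends to $0$ in $L^2(0,T)$. The
frequencies $|k|>K$ contribute at most $CK^{-2}\|q_n\|_{L^2(Q)}^2$ to the
square of the norm of $q_n$ in $L^2(0,T;H^{-1})$. So $q_n\to0$ in that space,
and \eqref{dual} gives $w_n\to0$ in $L^2(Q)$.

\medskip\noindent\textbf{Step 2: the limit pressure is a subsolution.}
Let $0\le\varphi\in\mathcal D$ and $h>0$. By \eqref{sign} with
$\psi=\sqrt{\varphi+h}$ and by Step 1,
\[
\liminf_n\int_Q(\varphi+h)\,q_n\dv w_n\ge0 .
\]
Since $q_n\dv w_n$ is bounded in $L^1(Q)$, this remains true for $h=0$. In the
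expansion of $P_n\dv u_n=(P+q_n)(\dv u+\dv w_n)$, the two cross terms tend
weakly to $0$. Therefore
\[
\liminf_n\int_Q\varphi P_n\dv u_n\ge\int_Q\varphi P\dv u .
\]
Integrate (iii) over $(0,T)$ and let $n\to\infty$. The product $P_nu_n$ tends
weakly to $Pu$ by Step 1, and we obtain \eqref{subP}.

\medskip\noindent\textbf{Step 3: the continuity equation.}
By Lemma \ref{root}, the functional $L$ in \eqref{subrho} is nonnegative on
nonnegative test functions. Given any $\varphi\in\mathcal D$, choose
$\chi=\chi(t)\in\mathcal D$, nonincreasing on $[0,T)$, with
$\chi\ge|\varphi|$. Then $L(\chi\pm\varphi)\ge0$, and \eqref{mass} gives
\[
|L(\varphi)|\le L(\chi)=\int_0^T\chi'(t)\Big(\int\rho(t)-M\Big)dt\le0 .
\]
Thus $L=0$. This is the continuity equation with initial value $\rho_0$.

\medskip\noindent\textbf{Step 4: energy and continuity in time.}
Testing the momentum equation with $u$ gives
$\int P\dv u=\int\tau:\nabla u-\langle f,u\rangle$. Insert this in
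\eqref{subP}, with $\varphi$ independent of $x$ and approximating the indicator
function of $[0,t]$. We obtain \eqref{energy} for a.e. $t$, and in particular
$\rho\in L^\infty(0,T;L^\gamma)$. Since $L=0$, for each $\phi\in C^\infty(\T)$
and a.e. $t$ we have
\[
\int\rho(t)\phi=\int\rho_0\phi+\int_0^t\!\!\int\rho u\cdot\nabla\phi ,
\]
and the right-hand side is continuous on $[0,T]$. Hence, after a change on a
null set of times, $\rho\in C([0,T];L^\gamma_{weak})$ and $\rho(0)=\rho_0$. The
choice $\phi=1$ gives conservation of mass. Weak lower semicontinuity of the
$L^\gamma$ norm extends \eqref{energy} to every $t$.
\end{proof}

\section{Construction of solutions}\label{constr}

\subsection{The approximate system}

For $0<\eps<1/2$ we consider
\begin{equation}\tag{$\mathcal S_\eps$}\label{approx}
\left\{
\begin{array}{ll}
\partial_t\rho+\dv(\rho v)=0,\qquad & v=\omega_\eps*u,\\
\A u+\nabla P=f, & P=\omega_\eps*\rho^\gamma,\\
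\rho|_{t=0}=\rho_0 . &
\end{array}
\right.
\end{equation}
The initial density is not smoothed. We will not bound $\rho^\gamma$ in
$L^2(Q)$, which is one purpose of the damping terms in \cite{BrBu}. Theorem
\ref{stability} is applied to the mollified pressure $P$, and for $P$ this
bound is immediate.

\begin{proposition}\label{existence}
System \eqref{approx} has a solution on $[0,T]$ with $\rho\ge0$,
$\int\rho(t)=M$ and $P\in C([0,T];L^2)$, such that $(P,u)$ is bounded in
$L^2(Q)\times L^2(0,T;V)$ independently of $\eps$. For every
$\phi\in C^\infty([0,T]\times\T)$, the function $t\mapsto\int\rho^\gamma\phi$
is absolutely continuous, and
\begin{equation}\label{pressure}
\frac{d}{dt}\int\rho^\gamma\phi=\int\rho^\gamma\big(\partial_t\phi
+v\cdot\nabla\phi-(\gamma-1)\phi\dv v\big).
\end{equation}
\end{proposition}

\subsection{Construction of solutions for the system \eqref{approx}}

\begin{proof}[Proof of Proposition \ref{existence}]
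The unknowns are the displacement $\xi$ of the particles and the logarithm
$\ell$ of the Jacobian. For $(\xi,\ell)$ in the Banach space
$E=C(\T;\mathbb{R}^3\times\mathbb{R})$, put $X(y)=y+\xi(y)$ and
\begin{equation}\label{defP}
P(x)=\int\omega_\eps(x-X(y))\,\rho_0^\gamma(y)\,e^{(1-\gamma)\ell(y)}\,dy,
\qquad u=\A(t)^{-1}(f(t)-\nabla P),\qquad v=\omega_\eps*u .
\end{equation}
We solve in $E$ the ordinary differential equation
\begin{equation}\label{ode}
\dot\xi=v\circ X,\qquad\dot\ell=(\dv v)\circ X,\qquad(\xi,\ell)(0)=0 .
\end{equation}
Since $\omega_\eps$ is smooth and $\rho_0^\gamma\in L^1$, the map
$(\xi,\ell)\mapsto P\in L^2$ is bounded and Lipschitz on each ball of $E$. The
field $u$ is affine in $P$, and $\|v\|_{C^2}\le C_\eps\|u\|_2$. So the
right-hand side of \eqref{ode}, which is measurable in $t$, is bounded and
Lipschitz on each ball with a constant
$C(1+\|f(t)\|_{H^{-1}})\in L^1(0,T)$. Picard iteration gives an absolutely
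continuous solution, which can be continued as long as it stays bounded.

On each compact interval of existence $v\in L^2_tC^2_x$, and $X(t,\cdot)$ is
the flow of $v$. It is therefore a diffeomorphism of $\T$, and by Liouville's
formula its Jacobian is $e^{\ell}$. Define $\rho$ by
$\rho(t,X(t,y))=\rho_0(y)e^{-\ell(t,y)}$. Changing variables,
\[
\int\rho^\theta\phi\,dx=\int\rho_0^\theta(y)\,e^{(1-\theta)\ell(t,y)}
\phi(t,X(t,y))\,dy,\qquad\theta\in\{1,\gamma\}.
\]
This shows that $\int\rho=M$, and that the function $P$ in \eqref{defP} is
$\omega_\eps*\rho^\gamma$. Differentiating in $t$ by means of \eqref{ode} gives
the continuity equation for $\theta=1$, and \eqref{pressure} for
$\theta=\gamma$.

Take $\phi=1$ in \eqref{pressure}. Since $\omega$ is even,
\[
\frac1{\gamma-1}\frac{d}{dt}\int P=-\int\rho^\gamma\dv v=-\int P\dv u
=-\int A\nabla u:\nabla u+\langle f,u\rangle .
\]
By \eqref{H2} and the inequalities of Poincar\'e and Young,
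\[
\int P(t)+\int_0^t\|u\|_{H^1}^2\le
C\Big(\int\rho_0^\gamma+\|f\|_{L^2(0,T;H^{-1})}^2\Big),
\]
with $C$ independent of $\eps$ and $t$. As
$\|(\dot\xi,\dot\ell)\|_E\le C_\eps\|u\|_2$, the solution of \eqref{ode} stays
bounded, and so it exists on $[0,T]$. Finally, by Fourier series and the
momentum equation,
\[
\|P\|_2\le\int P+C\|\nabla P\|_{H^{-1}}\le
\int P+C\big(\|u\|_{H^1}+\|f\|_{H^{-1}}\big),
\]
which bounds $P$ in $L^2(Q)$ independently of $\eps$.
\end{proof}

\subsection{The limit $\eps\to0$}

\begin{proof}[Proof of Theorem \ref{Main}]
We check that the pairs $(P,u)$ of Proposition \ref{existence}, taken along a
sequence $\eps\to0$, satisfy the hypotheses of Theorem \ref{stability}. They
are bounded, they satisfy (i), and
$P(0)=\omega_\eps*\rho_0^\gamma\to\rho_0^\gamma$ in $L^1$. Jensen's inequality
gives $P^{1/\gamma}\ge\omega_\eps*\rho$, whence (ii).

For (iii), take $\phi=\omega_\eps*\varphi$ in \eqref{pressure} and move the
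mollifiers off $\varphi$ in the first two terms, and off $u$ in the last two.
With the notation $K[g]=\omega_\eps*\big(\rho^\gamma\,(\omega_\eps*g)\big)$,
this yields
\[
\frac{d}{dt}\int P\varphi=\int P\,\partial_t\varphi+\int u\cdot K[\nabla\varphi]
-(\gamma-1)\int K[\varphi]\dv u .
\]
For $g\in C^1(\T)$ and $|x-y|\le\eps$ we have
$|(\omega_\eps*g)(y)-g(x)|\le2\eps\|\nabla g\|_{L^\infty}$. Since $\omega_\eps$
and $\rho^\gamma$ are \emph{nonnegative}, it follows that
\begin{equation}\label{exchange}
\big|K[g]-gP\big|(x)\le\int\omega_\eps(x-y)\rho^\gamma(y)\,
\big|(\omega_\eps*g)(y)-g(x)\big|\,dy\le2\eps\|\nabla g\|_{L^\infty}P(x).
\end{equation}
Applying this to $g=\varphi$ and $g=\partial_j\varphi$, we obtain the identity
in (iii), with a remainder satisfying
\[
\|R^\varphi\|_{L^1(0,T)}\le C_\varphi\,\eps\,\|P\|_{L^2(Q)}
\|u\|_{L^2(0,T;H^1)}\longrightarrow0 .
\]
A subsequence of the pairs $(P,u)$ converges weakly, and Theorem
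\ref{stability} turns its limit into the required solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrBu} D. Bresch, C. Burtea, Global existence of weak solutions for the
anisotropic compressible Stokes system, \emph{Ann. Inst. H. Poincar\'e Anal.
Non Lin\'eaire} 37 (2020), 1271--1297. Our comparisons refer to the version
arXiv:1907.09171.

\bibitem{BrJa} D. Bresch, P.-E. Jabin, Global existence of weak solutions for
compressible Navier--Stokes equations: thermodynamically unstable pressure and
anisotropic viscous stress tensor, \emph{Ann. of Math.} 188 (2018), 577--684.

\bibitem{BrMuZa} D. Bresch, P. B. Mucha, E. Zatorska, Finite-energy solutions
for compressible two-fluid Stokes system, arXiv:1709.03922.

\bibitem{BuSz} C. Burtea, M. Szlenk, Weak solutions to the Navier--Stokes
equations for steady compressible non-Newtonian fluids, arXiv:2401.05328.

\bibitem{CaCrPa} J. A. Carrillo, K. Craig, F. S. Patacchini, A blob method for
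diffusion, arXiv:1709.09195.

\bibitem{DiLi} R. J. DiPerna, P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{FeLiMa} E. Feireisl, X. Liao, J. M\'alek, Global weak solutions to a
class of non-Newtonian compressible fluids, \emph{Math. Methods Appl. Sci.} 38
(2015), 3482--3494.

\bibitem{Li2} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol.
2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LiMG} P.-L. Lions, S. Mas-Gallic, Une m\'ethode particulaire
d\'eterministe pour des \'equations diffusives non lin\'eaires, \emph{C. R.
Acad. Sci. Paris S\'er. I Math.} 332 (2001), 369--376.

\bibitem{PoSz} M. Pokorn\'y, M. Szlenk, Weak solutions for the Stokes system
for compressible non-Newtonian fluids with unbounded divergence,
arXiv:2208.03978.

\bibitem{Sz} M. Szlenk, Weak solutions for the Stokes system for compressible
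fluids with general pressure, arXiv:2103.08726.

\bibitem{ZhPa} V. V. Zhikov, S. E. Pastukhova, On the solvability of the
Navier--Stokes system for a compressible non-Newtonian fluid, \emph{Dokl.
Math.} 80 (2009).

\end{thebibliography}

\end{document}
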